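# A short proof of the representation theorem for s-convergent graph sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunszenti-Kovács, Lovász and Szegedy proved that if all $k$-shapes of a sequence of nonnegative symmetric matrices converge, then their limits are the shapes of a single symmetric measure on the square. We prove this by a direct induction. The inductive step is an elementary packing lemma: a fractional equipartition can be refined *exactly* so that the refinement almost determines any second one. The proof needs no regularity lemma, no auxiliary notion of convergence and no auxiliary vertex measure. We also prove the converse, that every symmetric probability measure is a limit of graphs.

## 1. The theorem and its known proofs

### Definitions and statement

A *$k$-partition* of a probability space is a tuple $f=(f_1,\dots,f_k)$ of nonnegative measurable functions with $\sum_i f_i=1$ and $\int f_i=1/k$ for all $i$. Thus all our partitions are fractional and balanced.

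On $[N]=\{1,\dots,N\}$ with the uniform measure, we write the $f_i$ as the rows of a matrix. The $k$-partitions then form the set $\mathcal K(k,N)$ of nonnegative $k\times N$ matrices with column sums $1$ and row sums $N/k$. The *$k$-shape* of a nonnegative $N\times N$ matrix $S$ is
$$C(S,k)=\{FSF^{T}: F\in\mathcal K(k,N)\}.$$
Every matrix in $C(S,k)$ has the same entry sum as $S$.

Let $\mathcal C=\{0,1\}^{\mathbb N}$ carry the fair coin-tossing measure $\nu$. The *$k$-shape* $C(\mu,k)$ of a finite Borel measure $\mu$ on $\mathcal C^2$ is the closure of the set of matrices
$$Q_\mu(f)=\Big(\int f_i(x)f_j(y)\,d\mu(x,y)\Big)_{i,j=1}^k,$$
where $f$ runs over the Borel $k$-partitions of $(\mathcal C,\nu)$. Shapes of measures on $[0,1]^2$ are defined in the same way, with Lebesgue measure in place of $\nu$. All shapes are compact, and convergence of shapes means Hausdorff convergence.

The main theorem of Kunszenti-Kovács, Lovász and Szegedy is the following.

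**Theorem 1** ([KLS, Theorem 4.2]). *Let $S_1,S_2,\dots$ be nonnegative symmetric matrices of arbitrary sizes. Suppose that for every $k$ the shapes $C(S_n,k)$ converge to a compact set $L_k$. Then there is a finite symmetric Borel measure $\mu$ on $\mathcal C^2$ such that $C(\mu,k)=L_k$ for every $k$.*

We prove Theorem 1 in Sections 2 and 3. Section 4 proves the companion statements of [KLS]: the versions for $[0,1]^2$ and for graphs, and the converse.

### Previous proofs

I know of two proofs.

The original proof [KLS, Sections 5–7] constructs an approximate common refinement of many partitions. Applying it to an $\varepsilon$-net of a shape gives a regularity lemma. That lemma yields a sequence of matrices, each of which approximately refines the previous one. A further diagonal limit, with summable errors, makes the refinements exact. Finally, estimates comparing shapes for different values of $k$ identify the limit.

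Doležal [D] reformulated the convergence notion, but relied on [KLS] for the existence of limits. The second proof is due to Doležal and Kubiś [DK]. They work in a category of pairs consisting of a vertex measure and an edge measure, and use shapes with arbitrary part sizes. From products of Markov kernels they build two inverse systems, whose limits form such a pair on a product of finite sets [DK, Section 4]. They then compare their convergence notion with that of [KLS] and recover the theorem [DK, Section 5]. On this route the vertex space and its measure depend on the sequence, so the limit must also be transported to the standard space.

### What is new

The contribution is the proof. Its key step is Lemma 3, which refines one partition *with no error* and recovers a second one up to a factor close to $1$. Because there is no error in the first partition, we can treat the points of the sets $L_k$ one at a time and never revise an earlier step.

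- Compared with [KLS], this removes the regularity lemma, the correction of approximate refinements, and the estimates between different values of $k$.
- Compared with [DK], it removes the unbalanced shapes, the comparison of two convergence notions, the limiting vertex measure, and the transport to the standard space.

The induction involves only finite matrices and one entrywise inequality.

Several ingredients are borrowed. Building a measure from consistent tables comes from [KLS], and Lemma 4 below is a short version of their Lemmas 3.1 and 5.4. Multiplying, shrinking and rounding partitions appears in their Lemma 6.1, where all the partitions are recovered only approximately. Working through a countable dense set of targets is a standard device, used for example in [BS]. Lemma 2 is a form of von Neumann's observation that a doubly substochastic matrix lies below a doubly stochastic one. We use no result of these papers. The measure theory we need consists of bounded convergence and two textbook facts stated in Section 3.

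## 2. The packing lemma

Inequalities between matrices or functions are entrywise. We write $\langle u\rangle$ for the average of a function $u$ on a finite set.

**Lemma 2 (topping up).** *Let $w,u_1,\dots,u_r$ be nonnegative functions on a finite set, with $\sum_i u_i\le w$ and $\langle u_i\rangle\le\langle w\rangle/r$ for all $i$. Then there are functions $h_i\ge u_i$ with $\sum_i h_i=w$ and $\langle h_i\rangle=\langle w\rangle/r$ for all $i$.*

*Proof.* Let $z=w-\sum_i u_i$. The deficits $\delta_i=\langle w\rangle/r-\langle u_i\rangle$ are nonnegative and add up to $\langle z\rangle$. Take $h_i=u_i+\delta_i z/\langle z\rangle$, or $h_i=u_i$ if $z$ is identically zero. ∎

**Lemma 3 (packing).** *Let $F\in\mathcal K(a,N)$ and $G\in\mathcal K(k,N)$. Let $r\ge k$ be an integer, and put $\theta=1-k/r$. Then there are $H\in\mathcal K(ar,N)$ and $P\in\mathcal K(k,ar)$ such that*

1. *for each $i\in[a]$, the $i$-th group of $r$ consecutive rows of $H$ adds up to the $i$-th row of $F$;*
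2. *$PH\ge\theta G$.*

*Proof.* Let $f_i$ and $g_j$ be the rows of $F$ and $G$. Think of $[ar]$ as $a$ groups of $r$ boxes, each box having capacity $1/(ar)$. We shall pack the function $\theta f_ig_j$ into
$$b_{ij}=\big\lfloor ar\,\langle\theta f_ig_j\rangle\big\rfloor+1$$
boxes of group $i$. Since $\sum_j\langle f_ig_j\rangle=1/a$ and $\sum_i\langle f_ig_j\rangle=1/k$, we have
$$\sum_j b_{ij}\le\theta r+k=r,\qquad \sum_i b_{ij}\le\frac{\theta ar}{k}+a=\frac{ar}{k}.\tag{1}$$

By the first inequality, we can choose in group $i$ disjoint sets of $b_{i1},\dots,b_{ik}$ boxes and give them the colours $1,\dots,k$. Put the function $\theta f_ig_j/b_{ij}$ in each box of group $i$ and colour $j$, and put $0$ in each uncoloured box. The functions in group $i$ add up to $\theta f_i\le f_i$, and each has average at most $1/(ar)=\langle f_i\rangle/r$. Top them up by Lemma 2 with $w=f_i$. The resulting $ar$ functions are the rows of a matrix $H\in\mathcal K(ar,N)$ with property 1.

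The $k$ colour classes are disjoint subsets of $[ar]$. By the second inequality in (1), their indicator functions have average at most $1/k$. Top them up with $w=1$ to obtain the rows of a matrix $P\in\mathcal K(k,ar)$.

Row $j$ of $PH$ is at least the sum of the rows of $H$ of colour $j$. That sum is at least $\sum_i\theta f_ig_j=\theta g_j$, which is property 2. ∎

Property 2 holds at every vertex, not merely on average. This is why no assumption on degrees is needed below.

## 3. Proof of Theorem 1

A matrix $Z$ of size $ar\times ar$ *refines* a matrix $A$ of size $a\times a$ if summing each of its $r\times r$ blocks gives $A$.

For a word $u\in\{0,1\}^d$, the *cylinder* $U_u\subseteq\mathcal C$ of depth $d$ is the set of sequences that begin with $u$. The *$d$-th table* of a measure $\mu$ on $\mathcal C^2$ is the $2^d\times2^d$ matrix
$$\mu_d=\big(\mu(U_u\times U_v)\big)_{u,v\in\{0,1\}^d},$$
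with words listed in lexicographic order. We use two textbook facts (see, for example, [Du]).

**Kolmogorov extension.** Let $d_0<d_1<\cdots$, and let $T_t$ be nonnegative $2^{d_t}\times2^{d_t}$ matrices, each refining the previous one. Then there is a unique finite Borel measure $\mu$ on $\mathcal C^2$ with $\mu_{d_t}=T_t$ for all $t$. By uniqueness, $\mu$ is symmetric if all the $T_t$ are.

**Martingale convergence.** Let $\rho$ be a finite Borel measure on $\mathcal C$ that is positive on cylinders, and let $f$ be a bounded Borel function. For $\rho$-almost every $x$, the $\rho$-average of $f$ over the depth-$d$ cylinder containing $x$ tends to $f(x)$ as $d\to\infty$.

**Lemma 4.** *Let $\mu$ be a finite symmetric Borel measure on $\mathcal C^2$. The sets $C(\mu_d,k)$ increase with $d$, and the closure of their union is $C(\mu,k)$.*

*Proof.* By definition, $C(\mu_d,k)$ is the set of all $Q_\mu(h)$ where $h$ is a $k$-partition depending only on the first $d$ digits. So these sets increase and lie in $C(\mu,k)$.

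Let $f$ be any Borel $k$-partition, and let $m$ be the common marginal of $\mu$. Let $g^d$ be obtained by averaging $f$ over the depth-$d$ cylinders with respect to $\nu+m$. Then $g_i^d\ge0$, $\sum_i g_i^d=1$, and $g^d\to f$ almost everywhere for both $\nu$ and $m$. Hence the numbers
$$\theta_d=\Big(k\max_i\int g_i^d\,d\nu\Big)^{-1}\le1$$
tend to $1$. Top up the functions $\theta_dg_i^d$, viewed on $\{0,1\}^d$, with $w=1$. This gives a $k$-partition $h^d$ that depends only on the first $d$ digits. The total amount added at each point is $1-\theta_d$, so $h^d\to f$ holds $m$-almost everywhere. Therefore $h_i^d(x)h_j^d(y)\to f_i(x)f_j(y)$ for $\mu$-almost every $(x,y)$, and bounded convergence gives $Q_\mu(h^d)\to Q_\mu(f)$. ∎

**Proof of Theorem 1.** Every point of $L_k$ is the limit of a sequence of points of $C(S_n,k)$, and every subsequential limit of such a sequence lies in $L_k$. In particular, the matrices in $L_k$ are nonnegative and symmetric. They all have the same entry sum, namely the limit of the entry sums of the $S_n$, which exists by the case $k=1$. Since $\mathcal K(k,a)\,\mathcal K(a,N)\subseteq\mathcal K(k,N)$, we also have
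$$C(A,k)\subseteq L_k\qquad\text{for all }A\in L_a.\tag{2}$$

**The inductive step.** *Let $A\in L_a$, $B\in L_k$ and $r\ge k$. Then some $Z\in L_{ar}$ refines $A$ and has in its $k$-shape a matrix that is at least $(1-k/r)^2B$.*

To see this, choose partitions $F_n$ and $G_n$ with $F_nS_nF_n^T\to A$ and $G_nS_nG_n^T\to B$. Take $H_n$ and $P_n$ from Lemma 3, and put $Z_n=H_nS_nH_n^T\in C(S_n,ar)$. Then $Z_n$ refines $F_nS_nF_n^T$. As all entries are nonnegative,
$$P_nZ_nP_n^T=(P_nH_n)S_n(P_nH_n)^T\ge(1-k/r)^2\,G_nS_nG_n^T.$$
The matrices $Z_n$ and $P_n$ have fixed sizes and bounded entries. Along a subsequence they converge to some $Z\in L_{ar}$ and $P\in\mathcal K(k,ar)$. Then $Z$ refines $A$ and $PZP^T\ge(1-k/r)^2B$, as claimed.

**The measure.** Choose a countable dense subset of each $L_k$. List all the chosen matrices as $B_1,B_2,\dots$, with $B_t\in L_{k_t}$, so that each appears infinitely often. Let $T_0$ be the single element of $L_1$. Given $T_{t-1}$, let $T_t$ be the matrix $Z$ supplied by the inductive step for
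$$A=T_{t-1},\qquad B=B_t,\qquad r=2^{t+k_t}.$$
The sizes of the $T_t$ are increasing powers of $2$, and each $T_t$ refines the previous one. So they are tables of one symmetric Borel measure $\mu$ on $\mathcal C^2$.

**Its shapes.** Lemma 4 and (2) give
$$C(\mu,k)=\overline{\bigcup_t C(T_t,k)}\subseteq L_k.$$
Conversely, let $B$ belong to the chosen dense subset of $L_k$. For each of the infinitely many $t$ with $B_t=B$, the set $C(T_t,k)\subseteq C(\mu,k)$ contains a matrix that is at least $(1-2^{-t})^2B$. By compactness, $C(\mu,k)$ contains a matrix $B'\ge B$. Both $B$ and $B'$ lie in $L_k$, so they have the same entry sum, and hence $B'=B$. Thus the closed set $C(\mu,k)$ contains a dense subset of $L_k$, and so equals $L_k$. ∎

## 4. The unit square, graphs, and the converse

The $k$-shape of a graph with adjacency matrix $A$ and $e\ge1$ edges is $C(A/(2e),k)$. A graph sequence is *s-convergent* if its $k$-shapes converge for every $k$. An *s-graphon* is a symmetric Borel probability measure on $[0,1]^2$.

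**Theorem 5** ([KLS, Corollaries 4.3 and 4.8, Theorems 4.5 and 4.7]).

(a) *Theorem 1 also holds with $[0,1]^2$ in place of $\mathcal C^2$. In particular, the limit shapes of an s-convergent graph sequence are the shapes of an s-graphon.*

(b) *Let $\mu$ be a finite symmetric Borel measure on $[0,1]^2$ or $\mathcal C^2$. Its shapes are the limit shapes of a sequence of nonnegative symmetric matrices whose entry sums equal the mass of $\mu$.*

(c) *The shapes of every s-graphon are the limit shapes of a sequence of finite simple graphs.*

*Proof.* (a) Binary expansion is a bijection between the sequences in $\mathcal C$ that are not eventually constant and the points of $[0,1]$ that are not dyadic rationals. Extend it by any bijection between the two countably infinite sets that remain. The resulting bijection $\phi:\mathcal C\to[0,1]$ is Borel in both directions and carries $\nu$ to Lebesgue measure.

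Therefore $f\mapsto f\circ\phi$ is a bijection between the $k$-partitions of the two spaces, and a measure has the same shapes as its image under $\phi\times\phi$. This proves the first assertion. For graphs, the case $k=1$ shows that the limit measure has mass $1$.

(b) Using $\phi$, we may assume that $\mu$ is a measure on $\mathcal C^2$. An increasing sequence of compact sets whose union is dense in a compact set converges to that set. So Lemma 4 gives $C(\mu_d,k)\to C(\mu,k)$ for every $k$, and the tables $\mu_d$ are the required matrices.

(c) It suffices to show that the shapes of each nonnegative symmetric $a\times a$ matrix $T$ with entry sum $1$ are limit shapes of graphs. Indeed, we can then choose for each $d$ a graph whose $k$-shapes are within $1/d$ of those of $\mu_d$ for all $k\le d$, and apply (b). We use the usual random graph construction, as in [LS].

Let $N=a\ell$. Let $J\in\mathcal K(a,N)$ be the $0$–$1$ matrix of the partition of $[N]$ into $a$ blocks of size $\ell$, and put $W=J^TTJ$. The entries of $W$ lie in $[0,1]$. Since $J^T/\ell\in\mathcal K(N,a)$ and $JJ^T=\ell I$, we have $W/\ell^2\in C(T,N)$ and $T\in C(W/\ell^2,a)$. Products of partition matrices are partition matrices, so $T$ and $W/\ell^2$ have the same shapes.

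Join each pair $u<v$ in $[N]$ independently with probability $W_{uv}$. Let $A$ be the adjacency matrix, and put $D=A-\mathbb EA$. The matrix $D$ has zero diagonal, and its entries above the diagonal are independent, centred and at most $1$ in absolute value. Hence $\mathbb E[D_{uv}D_{vx}D_{xy}D_{yu}]=0$ unless $u=x$ or $v=y$, and so
$$\mathbb E\|D\|_{\mathrm{op}}^4\le\mathbb E\operatorname{tr}D^4\le2N^3.$$
Also, $W-\mathbb EA$ is diagonal with entries in $[0,1]$. For each $\ell$ we can therefore fix a graph with $\|A-W\|_{\mathrm{op}}\le(2N^3)^{1/4}+1$. As $\ell\to\infty$, uniformly over $p,q\in[0,1]^N$,
$$|p^T(A-W)q|\le N\|A-W\|_{\mathrm{op}}=o(\ell^2).$$

Taking $p$ and $q$ to be rows of a $k$-partition shows that $C(A/\ell^2,k)\to C(T,k)$ for every $k$. Taking both to be the all-ones vector shows that the number $e$ of edges satisfies $2e/\ell^2\to1$. Hence $C(A/(2e),k)\to C(T,k)$ for every $k$. ∎

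## References

[BS] Á. Backhausz and B. Szegedy, *Action convergence of operators and graphs*, Canad. J. Math. 74 (2022), 72–121. arXiv:1811.00626.

[D] M. Doležal, *Graph limits: An alternative approach to s-graphons*, J. Graph Theory 99 (2022), 90–106. arXiv:2009.10635.

[DK] M. Doležal and W. Kubiś, *Categorical approach to graph limits*, arXiv:2412.00371 (2024).

[Du] R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.

[KLS] D. Kunszenti-Kovács, L. Lovász and B. Szegedy, *Measures on the square as sparse graph limits*, J. Combin. Theory Ser. B 138 (2019), 1–40. Numbering follows arXiv:1610.05719.

[LS] L. Lovász and B. Szegedy, *Limits of dense graph sequences*, J. Combin. Theory Ser. B 96 (2006), 933–957.
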